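# THE CRITICAL CENTRAL CHARGE OF W-INFINITY AT ALL SPINS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that the zeta-regularized ghost anomaly of $W_\infty$ is the central term with $c_{\rm gh}=2$ in every spin sector, and that every consistent linear summation over the ghost spins gives the same answer. We also find the regularized anomalies of the matrix, supersymmetric and even-spin algebras in closed form. In particular, one free boson cancels all anomalies of the even-spin string, as conjectured by Hull and Khatun.

## 1. INTRODUCTION

Gauging a current of spin $s$ in two dimensions introduces ghosts of central charge $-2(6s^2-6s+1)$. The linear algebra $W_\infty$ [1,2] has a current of each spin $s\ge2$, so its ghost central charge is a divergent series. Zeta-function regularization assigns it the value $2$ [3,4]. The critical $W_\infty$ string with $c=-2$, reviewed by Shen [1], rests on this value.

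Nilpotence of the BRST charge requires much more. There is a divergent series for every pair of spins, and all of them must combine into the single central extension of the algebra. Pope, Romans and Shen proposed a prescription for these series and checked it by computer up to spin 18 [4,5]. They left open whether it works at all spins, why it works, and whether another prescription could give another critical value. For the even-spin subalgebra, Hull and Khatun found the critical value $c=1$ in the spin-2 sector. They conjectured that the higher anomalies cancel too, and left the intercepts undetermined [6].

The prescription has since been used for tensionless strings [7]. Related sums over spins occur in the Weyl anomalies and vacuum energies of higher-spin theories [8], which in two dimensions concern only the spin-2 sector. We know of no previous proof for all spins.

We obtain three results.

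1. The prescription gives $c_{\rm gh}=2$ for $W_\infty$ and $c_{\rm gh}=0$ for $W_{1+\infty}$ in all sectors, with zero intercepts.
2. This is a case of two general formulae, (15) and (17) below, for the general linear and orthosymplectic series of algebras of matrix differential operators. They prove the conjecture of [6] and give all of its intercepts.
3. For $W_\infty$ and $W_{1+\infty}$ the answer is forced. Any linear summation that respects absolutely convergent sums, and yields an anomaly that matter could cancel, yields these values.

The algebras and their central extensions are known [9–12], and so are several of our tools. The symmetry $s\to1-s$ comes from the Adler trace, as in the work of Cohen, Manin and Zagier [13]. Diagonalizing a Casimir operator is standard in equivariant symbol calculus [14]. Our use of parity in a regularized trace is analogous to that of Kontsevich and Vishik [15]. The new step is to apply these ideas to the ghost anomaly.

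Section 2 defines the anomaly, and Section 3 states the general formulae. These are proved in Sections 4 and 5. Section 6 proves uniqueness, and Section 7 is a summary.

## 2. THE GHOST ANOMALY OF $W_\infty$

Let $V^i_m$ be the $m$'th mode of the current of spin $i+2$, with $i\ge0$ for $W_\infty$ and $i\ge-1$ for $W_{1+\infty}$. The algebras are [2]

$$
[V^i_m,V^j_n]=\sum_{\ell}g^{ij}_\ell(m,n)V^{i+j-\ell}_{m+n}+c\,\gamma_i(m)\delta^{ij}\delta_{m+n,0}.\tag{1}
$$

Here $\gamma_i(m)$ is a fixed multiple of $m(m^2-1)\cdots(m^2-(i+1)^2)$, with $\gamma_0=(m^3-m)/12$. The structure constants vanish unless $\ell$ is even and non-negative, and then

$$
g^{ij}_\ell(m,n)=\frac{\phi^{ij}_\ell}{2(\ell+1)!}\,N_{\ell+1}(i+1,m;\,j+1,n),\tag{2}
$$

$$
N_\nu(A,m;B,n)=\sum_{a=0}^{\nu}(-1)^a\binom{\nu}{a}[A+m]_{\nu-a}[A-m]_a[B+n]_a[B-n]_{\nu-a},\tag{3}
$$

$$
\phi^{ij}_\ell=\sum_{a=0}^{\ell/2}\frac{(\rho)_a(1-\rho)_a(-\frac{\ell+1}2)_a(-\frac\ell2)_a}{a!\,(-i-\frac12)_a(-j-\frac12)_a(i+j-\ell+\frac52)_a}.\tag{4}
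$$

The symbols $[\ ]_a$ and $(\ )_a$ are falling and rising factorials. The parameter is $\rho=-\frac12$ for $W_\infty$ and $\rho=\frac12$ for $W_{1+\infty}$. From now on, brackets of generators are taken without the central term.

For $m>0$ put

$$
\epsilon_m(n)=\tfrac12\big({\rm sgn}(n+m)-{\rm sgn}(n)\big).\tag{5}
$$

This is $1$ for $-m<n<0$ and $\frac12$ at the two end points. The ghost contribution $R^{ij}(m)$ to the square of the BRST charge is the sum over $k,l$ of

$$
r^{ij}_{kl}(m)=\sum_n\epsilon_m(n)\,g^{ik}_{i+k-l}(m,n)\,g^{jl}_{j+l-k}(-m,n+m).\tag{6}
$$

This is Eq. (93) of [1], with the ghost zero modes ordered symmetrically as explained below. Matter of central charge $-c_{\rm gh}$ can cancel it precisely when

$$
R^{ij}(m)=c_{\rm gh}\,\gamma_i(m)\delta^{ij}-\alpha\big([V^i_m,V^j_{-m}]\big)\tag{7}
$$

for some linear functional $\alpha$. The numbers $\alpha_j=\alpha(V^j_0)$ are the intercepts. We call a summation of (6) *consistent* if (7) holds for all $i,j$ and $m>0$. For Virasoro alone, $r^{00}_{00}=-(13m^3-m)/6$ gives the familiar $c_{\rm gh}=-26$ and $\alpha_0=1$.

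Associate with a spin $s$ the number $\theta=s-\frac12$. The mean and the difference of the two values of $\theta$ in (6) are

$$
x=\tfrac12(k+l+3),\qquad d=l-k.\tag{8}
$$

For fixed $i,j$ only finitely many $d$ occur. We multiply each term by $x^{-\sigma}$, sum, continue in $\sigma$, and take the constant term at $\sigma=0$. The factor $x^{-\sigma}$ may be omitted from finitely many terms without effect. We denote this operation by $\sum^\zeta$. It is the prescription of [1,4], whose shifted variable $k+\Delta_{ir}$ is our $x$.

We shall prove that, for all $i,j$ and $m>0$,

$$
{\sum_{k,l}}^{\zeta}\,r^{ij}_{kl}(m)=
\begin{cases}2\,\gamma_i(m)\,\delta^{ij}&\text{for }W_\infty,\\[2pt] 0&\text{for }W_{1+\infty}.\end{cases}\tag{9}
$$

**REMARK:**

\* *The zero modes*

In [1] the end points $n=-m$ and $n=0$ have weights $1$ and $0$. The difference from (5) is formally half the trace of ${\rm ad}[V^i_m,V^j_{-m}]$ on the zero modes, and that operator vanishes. For $i=j$ the regularized sums also agree, because $g(-m,-n)=-g(m,n)$ makes the difference antisymmetric in $k,l$.

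For $i\ne j$ the symmetric weights are needed. The prescription of [4] presupposes a summand even in $x$, and with weights $1$ and $0$ this fails already for $(i,j)=(0,2)$. With (5) we shall see that it always holds.

## 3. THE ANOMALY FOR ALGEBRAS OF DIFFERENTIAL OPERATORS

Let $U$ be a finite-dimensional superspace with homogeneous basis $e_a$, and let $\lambda={\rm diag}(\lambda_a)$ be a matrix of real conformal weights. The space $F$ of $U$-valued densities on the circle has basis $e_a|r\rangle$, with $r\in\mathbb Z+\lambda_a$. A differential operator of mode number $m$ is a pair $X=(m,f)$ acting by

$$
X\,v|r\rangle=f(r+\tfrac m2)\,v|r+m\rangle .\tag{10}
$$

Here $f(h)$ is a polynomial with values in ${\rm End}\,U$, and $f_{ab}=0$ unless $m\in\mathbb Z+\lambda_a-\lambda_b$. These operators form a Lie superalgebra $\mathcal D=\bigoplus_n\mathcal D_n$. On $(n,u)\in\mathcal D_n$,

$$
({\rm ad}X)\,u(h)=f(h+\tfrac n2)\,u(h-\tfrac m2)-u(h+\tfrac m2)\,f(h-\tfrac n2).\tag{11}
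$$

Throughout, $X=(m,f)$ and $Y=(-m,\tilde f)$ with $m>0$. We give odd generators Grassmann coefficients, so that $X$ and $Y$ are even.

The Virasoro generators are $L_m=(m,\,-h-m(\lambda-\frac12))$. By (11), ${\rm ad}L_m$ multiplies $E_{ab}h^k\in\mathcal D_n$ by $(s-1)m-n$, up to lower powers of $h$, where $s=k+1+\lambda_b-\lambda_a$. Hence the $SL(2)$ Casimir operator

$$
C=({\rm ad}L_0)^2-\tfrac12\{{\rm ad}L_1,{\rm ad}L_{-1}\}\tag{12}
$$

is triangular, with diagonal entries $\theta^2-\frac14$, where $\theta=k+\frac12+\lambda_b-\lambda_a$. For large $k$ it has a unique eigenvector of the form $E_{ab}(h^k+\text{lower powers})$.

The basic cocycle of $\mathcal D$ is the Schwinger term of free-field bilinears [10]. We write $\omega=\omega_0$, where

$$
\omega_{r_0}(X,Y)=\sum_r\epsilon_m(r-r_0)\,{\rm str}_{F_r}(YX).\tag{13}
$$

Its Virasoro central charge is $c_F=-2\,{\rm str}(6\lambda^2-6\lambda+1)$. The difference $\omega_{r_0}-\omega$ equals ${\rm str}_F(\chi[X,Y])$, where $\chi(r)=\frac12({\rm sgn}(r-r_0)-{\rm sgn}\,r)$ has finite support on the modes. It therefore affects only the intercepts.

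Let $\mathfrak g\subset\mathcal D$ be a graded subalgebra stable under $SL(2)$. Choose a basis of each $\mathfrak g_n$ in which all but finitely many vectors are eigenvectors of $C$. The regularized ghost anomaly is

$$
R_{\mathfrak g}(X,Y)=\sum_n\epsilon_m(n)\,{\sum_{u,v}}^{\zeta}(-1)^{|u|}({\rm ad}Y)_{uv}({\rm ad}X)_{vu}.\tag{14}
$$

Here $u$ and $v$ run over the bases of $\mathfrak g_n$ and $\mathfrak g_{n+m}$, and $x=\frac12(\theta_u+\theta_v)$. The choice of bases is immaterial. The regulator is constant on pairs of eigenspaces, and the exceptional vectors enter only through an ordinary supertrace on a finite block.

**The general linear series.** Let $K\subset F$ be a finite-dimensional graded $SL(2)$ submodule, with basis vectors $\kappa$ of mode number $r_\kappa$. Let $\mathcal D(K)$ consist of the operators that annihilate $K$. We shall show that

$$
\boxed{\;R_{\mathcal D(K)}=-\sum_\kappa(-1)^{|\kappa|}\,\omega_{r_\kappa}\;}\tag{15}
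$$

**The orthosymplectic series.** Take $\lambda_a=\frac12(1-p_a)$ with integers $p_a\ge0$. Let $K$ be spanned by the $e_a|r\rangle$ with $|r|\le\frac12(p_a-1)$. Let $\pi_a(r)$ be the monic polynomial with these $p_a$ roots, and put $\pi={\rm diag}(\pi_a)$. Given an even non-degenerate form $b$ on $U$ that pairs only equal weights, define

$$
\beta\big(v|r\rangle,w|r'\rangle\big)=\delta_{r+r',0}\;b\big(v,\pi(r')w\big).\tag{16}
$$

This form is $SL(2)$ invariant, since $(r+1-\lambda_a)\pi_a(r)=(r+\lambda_a)\pi_a(r+1)$. Suppose that it is graded symmetric ($\eta=1$) or graded antisymmetric ($\eta=-1$). Let $\mathcal D(K,\beta)$ be the subalgebra of $\mathcal D(K)$ preserving it. We shall show that

$$
\boxed{\;R_{\mathcal D(K,\beta)}=\tfrac12R_{\mathcal D(K)}-\tfrac\eta2\,(\omega+\omega')\;}\tag{17}
$$

where $\omega'$ is $\omega$ computed with the opposite moding, $r\in\mathbb Z+\lambda_a+\frac12$.

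The cocycles $\omega'$ and $\omega$ again differ only by intercepts:

$$
(\omega'-\omega)(X,Y)=\tfrac12\,{\rm str}\Big((-1)^{2\lambda}\tanh(\tfrac14\partial_h)\,[X,Y]\Big)\Big|_{h=0}.\tag{18}
$$

To see this, note that (13) sums polynomials $G=\tilde f_{ba}f_{ab}$ over a unit lattice in $-\frac m2\le h\le\frac m2$. Choose $\Gamma$ with $2\sinh(\frac12\partial)\Gamma=G$. The sum telescopes. An end point contributes $\pm\cosh(\frac12\partial)\Gamma$ if it lies on the lattice, and $\pm\Gamma$ otherwise. Changing the moding exchanges these two cases, and $(\cosh\frac12\partial-1)\Gamma=\frac12\tanh(\frac14\partial)G$. With (11) this gives (18).

**REMARKS:**

\* *$W_\infty$ and $W_{1+\infty}$*

We use the following known realizations [9], reviewed in [1]. With $U=\mathbb C$ and $V^0_m=L_m$, centreless $W_{1+\infty}$ is $\mathcal D$ at $\lambda=\frac12$. Centreless $W_\infty$ is $\mathcal D(K)$ at $\lambda=0$, with $K$ the constants. The $V^i_m$ are the eigenvectors of $C$. The cocycle $\omega$ is the central term of (1), with $c=1$ and $c=-2$ respectively.

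Thus (14) is the sum of (6). Formula (15) gives $R=0$ in the first case and $R=-\omega$ in the second, which is (9).

\* *Other algebras*

Up to intercepts, (15) is $-({\rm sdim}K)\,\omega$ and (17) is $-(\frac12{\rm sdim}K+\eta)\,\omega$. The following values are therefore consistent in all spin sectors. Whenever weight $0$ occurs in rows two and three, $K$ consists of the constants of that weight.

| Components of $U$ | Algebra | $c_{\rm gh}$ |
|---|---|---|
| arbitrary | $\mathcal D$ | $0$ |
| $M$ even of weight $0$, $N$ odd of weight $\frac12$ | $\mathcal D(K)$ | $M(2M+N)$ |
| the same | $\mathcal D(K,\beta)$, $\eta=-1$ | $\frac12(M-2)(2M+N)$ |
| $M$ even of weight $\frac12$ | $\mathcal D(0,\beta)$, $\eta=1$ | $-M$ |

The first two rows contain the matrix and supersymmetric algebras of [9,11]. For example, $M=N=1$ in the second row is super-$W_\infty$, whose BRST charge was studied in [4,5].

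## 4. THE REFLECTION $s\to1-s$

The idea is visible in the Virasoro sector. For Bernoulli polynomials $B_p$ we have $\sum^\zeta_{x\in a+\mathbb Z_{\ge0}}x^p=-B_{p+1}(a)/(p+1)$ and $B_p(1-a)=(-1)^pB_p(a)$. Hence, for any polynomial $P$ and real $\delta$,

$$
{\sum_{x\in\frac12+\delta+\mathbb Z_{\ge0}}}^{\!\!\zeta}P(x)\;+{\sum_{x\in\frac12-\delta+\mathbb Z_{\ge0}}}^{\!\!\zeta}P(-x)=0.\tag{19}
$$

The ghost central charge $1-12\theta^2$ is even, so its sum over $s\ge1$ vanishes. Removing $s=1$ leaves $+2$.

In higher sectors the summands have poles, and (19) does not apply to them directly. The poles are absent in the basis of monomials $E_{ab}h^k$. We therefore need to control the change from that basis to the eigenvectors of $C$.

**Symbols.** Call an even linear map $A:\mathcal D_n\to\mathcal D_{n'}$ *tame* if it has two properties. It raises the degree in $h$ by a bounded amount. For each fixed $e$, its matrix elements from $E_{ab}h^k$ to $E_{a'b'}h^{k+e}$ are rational in $k$ for large $k$.

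Collect the elements that change $\theta$ by $d$ into a matrix $A^d(x)$ of rational functions, where $x$ is the mean of the initial and final $\theta$. We call these matrices the symbol of $A$. Products of tame maps are tame, and their symbols are the finite sums

$$
(AB)^d(x)=\sum_{d_1+d_2=d}A^{d_1}(x+\tfrac12d_2)\,B^{d_2}(x-\tfrac12d_1).\tag{20}
$$

Define the transposed symbol by

$$
(A^t)^d(x)=A^d(-x)^T,\tag{21}
$$

where $T$ is the adjoint for the form ${\rm str}(uv)$ on ${\rm End}\,U$. By (20), transposition reverses products.

Multiplication by $h$ has symbol $1$, so $h^t=h$. On $E_{ab}$ the symbol of $\partial_h$ is $x-\lambda_b+\lambda_a$, so $\partial_h^t=-\partial_h$. Left and right multiplication by a constant matrix are exchanged. Applying these rules to (11) gives

$$
\big({\rm ad}X|_{\mathcal D_n}\big)^t=-\,{\rm ad}X|_{\mathcal D_{-n-m}},\qquad\text{and hence}\qquad C_n^t=C_{-n},\tag{22}
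$$

where $C_n$ is the restriction of $C$ to $\mathcal D_n$.

Let $S_n$ send each monomial of large $\theta$ to the corresponding eigenvector of $C_n$, and fix the remaining monomials. For large $\theta$ it obeys $C_nS_n=S_n(\theta^2-\frac14)$. This reads

$$
2xd\,S_n^d(x)=-\sum_{d_1+d_2=d,\ d_1<0}C_n^{d_1}(x+\tfrac12d_2)\,S_n^{d_2}(x-\tfrac12d_1),\qquad S^0_n=1.\tag{23}
$$

The recursion has a unique solution for $d=-1,-2,\dots$, and it is rational. Thus $S_n$ is tame, and so is its triangular inverse. Transposing $S_n^{-1}C_n=(\theta^2-\frac14)S_n^{-1}$ shows that $(S_n^{-1})^t$ solves the recursion for $-n$. Therefore, as symbols,

$$
(S_n^{-1})^t=S_{-n}.\tag{24}
$$

**Traces.** Let $\Phi(x)$ be rational for large $x$, with polynomial part $\Phi_+$. Replacing the regulator $x^{-\sigma}$ by $(x-a)^{-\sigma}$ changes $\sum^\zeta\Phi$ by

$$
\int_0^a\Phi_+(x)\,dx.\tag{25}
$$

Indeed, the $p$'th term of the binomial expansion, for $p\ge1$, is $(\sigma/p+O(\sigma^2))\,a^px^{-\sigma-p}$. It contributes only against the pole $1/\sigma$ produced by the term $x^{p-1}$ of $\Phi$.

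Let ${\rm tr}_\zeta$ be the supertrace in the monomial basis, regulated by $\theta^{-\sigma}$. For tame maps $A,B$ in opposite directions, let $T(A,B)=\sum^\zeta(-1)^{|u|}A_{uv}B_{vu}$ be regulated at the mean $x$, as in (14). Put $\Phi^d={\rm str}\,A^{-d}(x)B^d(x)$, which is non-zero for only finitely many $d$. Then (25) gives

$$
{\rm tr}_\zeta(AB)=T(A,B)+\sum_d\int_0^{d/2}\Phi^d_+\,dx,\tag{26}
$$

$$
\psi(A,B)\equiv{\rm tr}_\zeta(AB)-{\rm tr}_\zeta(BA)=\sum_d\int_{-d/2}^{d/2}\Phi^d_+\,dx.\tag{27}
$$

The defect $\psi$ is antisymmetric and depends only on symbols. Transposing both $A$ and $B$ replaces $\Phi^d(x)$ by $\Phi^d(-x)$, so $\psi(A^t,B^t)=\psi(A,B)$.

Now let $A={\rm ad}Y\,{\rm ad}X$ on $\mathcal D_n$. By (22), $A^t$ is the symbol of $A'={\rm ad}X\,{\rm ad}Y$ on $\mathcal D_{-n}$. Both maps are finite sums of constant matrices times $h^pe^{a\partial}$. The diagonal element of $h^pe^{a\partial}$ on $h^k$ is $\binom kp a^p$, a polynomial valid for every $k\ge0$. Pairing $E_{ab}$ with $E_{ba}$ and using (19), we find

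$$
{\rm tr}_\zeta A+{\rm tr}_\zeta A'=0.
$$

The changes of basis add the following defects:

$$
\begin{aligned}
{\rm tr}_\zeta(S_n^{-1}AS_n)-{\rm tr}_\zeta A&=\psi(S_n^{-1},AS_n),\\
{\rm tr}_\zeta(S_{-n}^{-1}A'S_{-n})-{\rm tr}_\zeta A'&=\psi\big((AS_n)^t,(S_n^{-1})^t\big)=-\psi(S_n^{-1},AS_n).
\end{aligned}
$$

The second line uses (24). The defects cancel, and so

$$
{\rm tr}_\zeta(S_n^{-1}AS_n)+{\rm tr}_\zeta(S_{-n}^{-1}A'S_{-n})=0.\tag{28}
$$

**The anomaly of $\mathcal D$.** Put $X_n=S_{n+m}^{-1}({\rm ad}X)S_n$ and $Y_n=S_n^{-1}({\rm ad}Y)S_{n+m}$. Then

$$
R_{\mathcal D}(X,Y)=\sum_n\epsilon_m(n)\,T(Y_n,X_n).
$$

Let $n'=-n-m$, so that $\epsilon_m(n')=\epsilon_m(n)$. By (22) and (24), the symbols satisfy $X_n^t=-X_{n'}$ and $Y_n^t=-Y_{n'}$. The summands of $T(Y_n,X_n)$ therefore obey

$$
\Phi^d_{n'}(x)=\Phi^d_n(-x).\tag{29}
$$

We apply (26) once in each order:

$$
\begin{aligned}
T(Y_n,X_n)&={\rm tr}_\zeta(Y_nX_n)-\sum_d\int_0^{d/2}\Phi^d_{n,+}\,dx,\\
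T(Y_{n'},X_{n'})&={\rm tr}_\zeta(X_{n'}Y_{n'})-\sum_d\int_0^{-d/2}\Phi^d_{n',+}\,dx.
\end{aligned}
$$

In the sum of these equations the traces cancel by (28), and the integrals cancel by (29). Hence $R_{\mathcal D}=0$.

**The anomaly of $\mathcal D(K)$.** Restriction to $K$ identifies $\mathcal D/\mathcal D(K)$ with ${\rm Hom}(K,F)$. It is onto by polynomial interpolation. This quotient is finite-dimensional in each mode, so all eigenvectors of $C$ with large eigenvalue lie in $\mathcal D(K)$.

Extend a basis of $\mathcal D(K)_n$ to one of $\mathcal D_n$. For $X,Y\in\mathcal D(K)$ the matrices in (14) are block triangular. Thus $R_{\mathcal D}$ is $R_{\mathcal D(K)}$ plus a finite sum over the quotient. On the quotient, $X$ acts by composition on the left, because it annihilates $K$. The finite sum is therefore $\sum_\kappa(-1)^{|\kappa|}\omega_{r_\kappa}$. This proves (15), and with it (9).

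**REMARKS:**

\* *Evenness*

Summing (29) over $n$ shows that, at fixed $d$, the summand (6) is an even rational function of $x$. This is the property on which the prescription of [4] was based.

\* *The spin-3 sector*

For $W_\infty$ with $i=j=1$, only $d=\pm1$ occur. Each gives

$$
r^{11}=\frac{x^2-1}{3(4x^2-1)}\Big[(m^5-5m^3+4m)\big(-8x^4+6x^2-\tfrac25\big)-4x^2(x^2-1)(5m^3-8m)\Big],
$$

with $x=2,3,\dots$. The regularized total is $\frac2{15}m(m^2-1)(m^2-4)=2\gamma_1(m)$, in agreement with (9).

\* *Why the value is $2$*

The ghosts of the full algebra $\mathcal D$ have no anomaly. The algebra $W_\infty$ omits one ghost pair, of weights $(1,0)$, which transforms exactly like the $c=-2$ matter system of [1,16]. Coupling that matter restores the missing pair.

## 5. THE ORTHOSYMPLECTIC SERIES AND THE EVEN-SPIN STRING

An operator $(n,u)$ annihilates $K$ exactly when $u(h)=y(h)\,\pi(h-\frac n2)$ for a polynomial $y$. Use $b$ to regard $y$ as taking values in $U\otimes U$. The operator then corresponds to the tensor

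$$
\sum_{r_1+r_2=n}y\big(\tfrac12(r_1-r_2)\big)\,|r_1\rangle\otimes|r_2\rangle,
$$

where $\varphi_1\otimes\varphi_2$ acts as $\varphi\mapsto\varphi_1\,\beta(\varphi_2,\varphi)$.

Exchanging the two factors is the map $(\tau y)(h)=\mathsf P\,y(-h)$, with $\mathsf P$ the graded flip of $U\otimes U$. The $\beta$-adjoint of $y$ is $\eta\tau y$. Hence $\mathcal D(K,\beta)$ is the image of the projector $\frac12(1-\eta\tau)$. An element $X$ of this subalgebra acts on tensors as $X\otimes1+1\otimes X$:

$$
({\rm ad}X)\,y(h)=\big(f(h+\tfrac n2)\otimes1\big)\,y(h-\tfrac m2)+\big(1\otimes f(-h+\tfrac n2)\big)\,y(h+\tfrac m2).\tag{30}
$$

Both this action and $C$ commute with $\tau$. It follows that

$$
R_{\mathcal D(K,\beta)}=\tfrac12R_{\mathcal D(K)}-\tfrac\eta2R^\tau,
$$

where $R^\tau$ is (14) for $\mathcal D(K)$ with $\tau$ inserted. It remains to show that $R^\tau=\omega+\omega'$.

The recursion (23) applies equally to the monomials $y=e_a\otimes e_b\,h^k$, for which $\theta=k+\frac32-\lambda_a-\lambda_b$. It gives a tame change of basis commuting with $\tau$. The terms of $R^\tau$ are thus $(-1)^k$ times rational functions. Their Dirichlet series are entire, so the correction (25) is absent, and so are the integrals in (26) and (27).

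We may therefore compute $R^\tau$ in the monomial basis. There the series are alternating polynomial series, whose regularized values are their Abel sums. For the map $y(h)\mapsto h^p\,y(a-h)$, the Abel sum of the diagonal elements is

$$
\sum_k\binom kp a^p(-1)^{k-p}=\tfrac12\big(\tfrac a2\big)^p.\tag{31}
$$

So the trace of $y(h)\mapsto M(h)\,y(a-h)$ is $\frac12{\rm str}\,M(a/2)$. This is an elementary case of the Atiyah–Bott fixed-point formula.

By (30), the map ${\rm ad}Y\,{\rm ad}X\,\tau$ on mode $n$ has four terms. Put $G={\rm str}(\tilde ff)$, and recall that ${\rm str}\big((A\otimes B)\mathsf P\big)={\rm str}(AB)$.

In two of the terms, $X$ and $Y$ act on the same factor. The fixed point is $h=0$, and each term gives $\frac12G(\frac{n+m}2)$. Only components $e_a\otimes e_a$ contribute, and these exist when $n\in\mathbb Z$.

In the other two, $X$ and $Y$ act on different factors. The fixed points are $h=\mp\frac m2$, and each term gives $\frac12G(\frac n2)$. Now the intermediate component is $e_a\otimes e_a$, which requires $n+m\in\mathbb Z$.

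Adding the four terms, we obtain

$$
R^\tau=\sum_{n\in\mathbb Z}\epsilon_m(n)\,G(\tfrac{n+m}2)+\sum_{n\in\mathbb Z-m}\epsilon_m(n)\,G(\tfrac n2)=\sum_{r\in\frac12\mathbb Z}\epsilon_m(r)\,G(r+\tfrac m2).\tag{32}
$$

The last sum runs over both modings, so it equals $\omega+\omega'$. This proves (17).

**The even-spin string.** The even-spin subalgebra $W_{\infty/2}$ of $W_\infty$ is the case $U=\mathbb C$, $\lambda=0$, $\eta=-1$. Formula (17) reduces to

$$
R=\tfrac12\,\omega'.\tag{33}
$$

A real boson with $[a_r,a_{r'}]=r\,\delta_{r+r',0}$ represents $X$ by

$$
-\tfrac12\sum_{r_1+r_2=m}y\big(\tfrac12(r_1-r_2)\big):a_{r_1}a_{r_2}:.
$$

The double contraction gives the anomaly $-\frac12\omega$ for integer modes and $-\frac12\omega'$ for half-integer modes. By (18) and (33), one boson cancels the ghost anomaly in every spin sector. This is the conjecture of [6].

For the periodic boson, the same equations give the intercept of any zero mode $(0,f)$, with $f$ odd:

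$$
\alpha(f)=-\tfrac14\tanh(\tfrac14\partial_h)f\,\Big|_{h=0}.\tag{34}
$$

In particular $\alpha(L_0)=\frac1{16}$, in place of the value $\frac1{12}$ tentatively suggested in [6].

We can now find the physical states built on the standard ghost vacuum. A periodic Fock state with momentum $p$ and occupation numbers $N_n$ has eigenvalue $-\frac12p^2f'(0)-\sum_nN_nf(n)$. Taking $f=-\sinh(uh)$ as a generating function, the zero-mode conditions become

$$
\tfrac12p^2u+\sum_nN_n\sinh(nu)=\tfrac14\tanh\tfrac u4.
$$

The left side is entire and the right side is not, so there is no such state at any level. For the antiperiodic boson the normal-ordered generators need no intercepts. The twisted vacuum is then the only physical state.

## 6. UNIQUENESS OF THE CRITICAL CENTRAL CHARGE

We return to $W_\infty$ and $W_{1+\infty}$. Consider the vector space of arrays indexed by $(k,l)$ that is spanned by the $r^{ij}(m)$ and the absolutely summable arrays. A *summation method* $\mathcal S$ is any linear functional on this space that gives summable arrays their ordinary sum. No continuity or invariance under shifts is assumed, and different values of $d$ may be treated differently.

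We shall show that every consistent summation method gives the result (9). We first remove the higher intercepts, and then determine $\alpha_0$ and $c_{\rm gh}$.

**The higher intercepts.** For odd $j$ the array $r^{0j}(1)$ is zero, since $d$ would have to be both even and odd. As $[V^0_1,V^j_{-1}]=(j+2)V^j_0$, Eq. (7) gives $\alpha_j=0$.

For the even intercepts we use the term-by-term identity

$$
8\,r^{1j}_{kl}(1)+j\,r^{1j}_{kl}(2)=0\qquad(j=1,3,5,\dots).\tag{35}
$$

To prove it, take integer arguments in (3). If $|m|\le A$, a non-zero term needs $\nu-A-m\le a\le A-m$. In particular $N_\nu=0$ for $\nu>2A$. Likewise $N_\nu=0$ if $|n|\le B$ and $\nu>2B$. So for $m=1,2$ only $d=\pm1$ occur in $r^{1j}(m)$. Up to factors independent of $m$, the two summands are

$$
\begin{aligned}
P_+(x)&=\sum_n\epsilon_m(n)\,N_1(2,m;x-1,n)\,N_{j+2}(j+1,-m;x,n+m),\\
P_-(x)&=\sum_n\epsilon_m(n)\,N_3(2,m;x,n)\,N_j(j+1,-m;x-1,n+m).
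\end{aligned}
$$

The omitted factors (4) depend on $x$ through $(1\pm\frac d2-x)_a(1\pm\frac d2+x)_a$, so they are even. By (29), the $P_\pm$ are even polynomials, of degree at most $j+3$.

Let $x$ be an integer with $0\le x\le\frac12(j+1)$. We check that every term vanishes there.

- In $P_+$, the second factor vanishes if $n+m\le x$. It is divisible by $[x+n+m]_{m+1}$, so it also vanishes if $x+n\le0$. The only remaining case is $(m,n,x)=(2,0,1)$, where the first factor vanishes.
- In $P_-$, the second factor vanishes if $n+m\le x-1$. Otherwise $0\le x-n\le m$, and the first factor vanishes because it is divisible by $[x-n]_{m+1}$.

By evenness, $P_\pm$ has $j+3$ zeros, counted with multiplicity, that do not depend on $m$. It remains to compare the coefficients of $x^{j+3}$.

At large $B$, the leading term of $N_\nu$ is $\nu!B^\nu$ times the coefficient of $u^\nu$ in $(1+u)^{A+m}(1-u)^{A-m}$. Put $b_j=(-1)^{(j+1)/2}\binom{j}{(j+1)/2}$. The required coefficients are:

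| | $N_1$ | $N_{j+2}$ | $N_3$ | $N_j$ |
|---|---|---|---|---|
| $m=1$ | $2$ | $-2b_j$ | $-2$ | $2b_j$ |
| $m=2$ | $4$ | $4b_j/j$ | $4$ | $4b_j/j$ |

Since $\sum_n\epsilon_m(n)=m$, the leading coefficient of each of $P_\pm$ is, apart from factorials, $-4b_j$ for $m=1$ and $32b_j/j$ for $m=2$. This proves (35).

Apply $\mathcal S$ to (35), and note that $\gamma_1(1)=\gamma_1(2)=0$. By (7), $\alpha$ annihilates

$$
8[V^1_1,V^j_{-1}]+j[V^1_2,V^j_{-2}]=(8+2j)(j+3)V^{j+1}_0+{\rm const}\cdot V^{j-1}_0 .
$$

For $j=1$ the constant is zero, because $N_3(2,1;2,-1)=-72$ and $N_3(2,2;2,-2)=576$. By induction, $\alpha_2=\alpha_4=\dots=0$.

**Five relations.** Only $c_{\rm gh}$ and $\alpha_0$ remain. Each $r^{0j}(m)$ is a polynomial in $m$, of degree bounded independently of $k,l$. Its coefficients are therefore finite linear combinations of its values, and we may compare coefficients of $m$ in (7).

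The sum $\sum_n\epsilon_m(n)n^p$ has no constant term in $m$. Its linear coefficient is the Bernoulli number $B_p$ for even $p$, and zero for odd $p$. Also, ${\rm ad}V^0_0$ is multiplication by $-n$. Hence the linear coefficient of $r^{0j}(m)$ is a diagonal array, obtained from $-n\,g^{jk}_j(0,n)$ by the substitution

$$
n^2,\ n^4,\ n^6\ \longrightarrow\ \tfrac16,\ -\tfrac1{30},\ \tfrac1{42}.
$$

Put $t=(k+1)(k+2)$ and $q=\rho(1-\rho)$. Thus $q=-\frac34$ for $W_\infty$ and $q=\frac14$ for $W_{1+\infty}$. Equations (2)–(4) give

$$
\begin{aligned}
g^{2k}_2(0,n)&=\phi_2(t)\big[-10n^3+(6t-2)n\big],\\
g^{4k}_4(0,n)&=\phi_4(t)\big[-126n^5+(140t-210)n^3-(30t^2-100t+24)n\big],
\end{aligned}\tag{36}
$$

where

$$
\phi_2=1+\frac{12q}{5(4t-3)},\qquad
\phi_4=1+\frac{40q}{9(4t-3)}+\frac{80q(q+2)}{21(4t-3)(4t-15)}.\tag{37}
$$

For $j=2,4$, the linear term of $g^{0j}_j(m,-m)$ is that of $-g^{j0}_j(0,m)$, which is read from (36) at $t=2$. The linear coefficients of (7), for $i=0$ and $j=0,2,4$, are then

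$$
\mathcal S[\tfrac16]=-\tfrac1{12}c_{\rm gh}-2\alpha_0,\qquad
\mathcal S[-t\phi_2]=10\phi_2(2)\,\alpha_0,\qquad
\mathcal S[t(5t-12)\phi_4]=56\phi_4(2)\,\alpha_0.\tag{38}
$$

Here a function of $t$ denotes a diagonal array. The arrays $r^{00}(1)$ and $r^{02}(1)$ are also diagonal, and they give

$$
\mathcal S[-t]=-2\alpha_0,\qquad \mathcal S[2t(t-2)\phi_2]=0.\tag{39}
$$

By (9), $\sum^\zeta$ satisfies these five relations with $\alpha_0=0$. The difference $\mathcal S-\sum^\zeta$ annihilates proper fractions in $t$, because they are summable. Let $\nu_p$ be its value on $t^p$. The first relation of (39) gives $\alpha_0=\frac12\nu_1$. Taking polynomial parts in the three relations that contain $\phi_2$ or $\phi_4$, we obtain

$$
\begin{aligned}
(10+4q)\nu_1+q\nu_0&=0,\\
\nu_2-2\nu_1+\tfrac35q\big(\nu_1-\tfrac54\nu_0\big)&=0,\\
5\nu_2-12\nu_1+\tfrac{10}9q\big(5\nu_1-\tfrac{33}4\nu_0\big)+\tfrac{25}{21}q(q+2)\nu_0&=28\big(1+\tfrac89q-\tfrac{16}{147}q(q+2)\big)\nu_1.
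\end{aligned}\tag{40}
$$

The first two equations imply, for some $\xi$,

$$
(\nu_0,\nu_1,\nu_2)=\xi\,\big(10+4q,\ -q,\ \tfrac{11}2q+\tfrac{18}5q^2\big).
$$

The third then becomes

$$
\tfrac1{14}\,\xi\,q\,(24q^2+224q-5)=0.\tag{41}
$$

The quadratic factor equals $-\frac{319}2$ at $q=-\frac34$ and $\frac{105}2$ at $q=\frac14$. Hence $\xi=0$ and $\alpha_0=0$. The first relation of (38) now shows that $c_{\rm gh}$ has its zeta-regularized value. This completes the proof.

**REMARK:**

\* *A convergent series for $c_{\rm gh}$*

For $W_\infty$, multiply the relations (38) by $-12$, $-\frac{3440}{261}$ and $\frac{2576}{957}$. Multiply the relations (39) by $\frac{2524}{957}$ and $-\frac{6440}{957}$, and add all five. The intercept and the polynomial parts cancel, leaving

$$
c_{\rm gh}=\sum_{s\ge2}\left\{\frac6{(2s-3)(2s+1)}+\frac{5175}{1276}\left[\frac1{(2s-3)(2s+1)}-\frac5{(2s-5)(2s+3)}\right]\right\}.\tag{42}
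$$

This series converges absolutely. Since $\sum_{s\ge2}\frac1{(2s-3)(2s+1)}=\frac13$ and $\sum_{s\ge2}\frac1{(2s-5)(2s+3)}=\frac1{15}$, its value is $2$.

## 7. SUMMARY

We have shown that the regularized BRST anomaly of $W_\infty$ cancels at $c=-2$ in every spin sector, and that of $W_{1+\infty}$ at $c=0$. The cause is the reflection $s\to1-s$, which makes the ghost anomaly of the full algebra of differential operators vanish. The anomalies of its subalgebras then come from a quotient that is finite-dimensional in each mode and, in the orthosymplectic case, from a fixed-point term. For the even-spin string this gives cancellation by one free boson, with the intercepts (34).

For $W_\infty$ and $W_{1+\infty}$, consistency alone fixes the critical central charge and all intercepts, once the ghosts are labelled by their $SL(2)$ spins. We have not proved this uniqueness for the other algebras, where our results refer to the prescription (14).

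As in [1,4], the BRST charge is a formal sum over ghost species, and our results concern the c-number anomaly in its square. We have not constructed it as an operator on a completed Fock space, nor treated the non-linear $W_\infty$ algebras.
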